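# Asymptotic integrability of dispersive fluids in all orders of dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all dispersion relations $(\omega-uk)^2=W(k,\rho)$ of a barotropic fluid, with $W$ an even polynomial in $k$ of any degree, that satisfy Kamchatnov's condition of asymptotic integrability. Apart from two trivial families, they form two infinite series, given by power laws and by Chebyshev polynomials. The first member of each series belongs to a completely integrable system, of nonlinear Schrödinger and of Boussinesq type respectively. For every other member, no local analytic evolution system with that dispersion relation has a local symmetry other than translations, whatever its nonlinear terms are.

> *A short wave packet riding on a long wave may remember nothing but the local state of the medium. The known examples of this behavior come from soliton equations, which suggests that it signals complete integrability. We list the polynomial dispersion laws of a fluid that behave in this way and test each nontrivial one. There are infinitely many, and resonant interactions leave only two.*

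## I. Introduction

Two ways of simplifying a nonlinear wave equation go back to the nineteenth century. One drops dispersion and obtains gas dynamics. The other drops nonlinearity and follows a wave packet along Hamilton's rays. Kamchatnov [1] combined them, calling an equation *asymptotically integrable* if the ray equations have one integral that serves for every gas-dynamic background.

In the Ablowitz–Kaup–Newell–Segur (AKNS) scheme this integral is the quasiclassical limit of the spectral problem [2]. Ref. [1] asks whether one can go back from an asymptotically integrable dispersion relation to a completely integrable equation, and does so for two types of solution. The same two types appear in the later review [3]. Among generalized nonlinear Schrödinger (NLS) equations, the condition selects the cubic one [4]. We know of no published classification for higher-order dispersion.

Here we solve the classification problem for fluids, with no restriction on the equation of state or on the order of dispersion (Theorem 1). We then answer the question of Ref. [1] for every nontrivial solution (Theorem 2). The second part uses resonances, an idea due to Zakharov and Schulman [5] and developed in the symbolic approach to symmetries [6,7]. Our addition is to vary the resonance with the background, which gives a test that depends only on the dispersion relation in the cases at hand.

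## II. Asymptotic integrability

Let long waves obey

$$\rho_t+(\rho u)_x=0,\qquad u_t+uu_x+\frac{c^2(\rho)}{\rho}\rho_x=0, \tag{1}$$

with velocities $v_\pm=u\pm c$, $c\neq0$, and Riemann invariants $r_\pm$. If a local dispersive extension of (1) is invariant under Galilean boosts, reflection and time reversal, its linear waves satisfy

$$(\omega-uk)^2=W,\qquad W=c^2k^2+\dots, \tag{2}$$

where $W$ is an even polynomial in $k$. We denote its degree by $2N$, assume $N\ge2$, and put $n=N-1$. The coefficients are smooth functions of $\rho$ on an interval where the leading one does not vanish.

Asymptotic integrability [1] means that the equations

$$\frac{\partial k}{\partial r_\pm}=\frac{\partial\omega/\partial r_\pm}{v_\pm-\partial\omega/\partial k} \tag{3}$$

are compatible, so that they have a solution $k(r_+,r_-,q)$ with an integration constant $q$. Let $\partial_\pm$ denote the derivative with respect to $r_\pm$ at fixed $q$. Then (3) reads

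$$\partial_\pm\omega=v_\pm\partial_\pm k, \tag{4}$$

which says that $k\,dx-\omega\,dt$ is closed on every solution of (1).

We pass to the mass coordinate, $dy=\rho\,dx-\rho u\,dt$, and put

$$\tau=1/\rho,\quad C=\rho c,\quad a=C^2,\quad \kappa=k\tau,\quad \Omega=\omega-uk .$$

Primes denote derivatives of functions of one variable. Equations (1) become $\tau_t=u_y$, $u_t=a\tau_y$, and $r_\pm=u\pm\sigma(\tau)$ with $\sigma'=-C$. Since $k\,dx-\omega\,dt=\kappa\,dy-\Omega\,dt$, condition (4) becomes

$$\partial_\pm\Omega=\pm C\,\partial_\pm\kappa. \tag{5}$$

Regard $\Omega$ as a function of $\kappa$ and $\tau$. If $\Omega_\tau\equiv0$, then $\kappa=q$ solves (5). Otherwise (5) is equivalent to

$$du+\frac{a-\Omega_\kappa^2}{\Omega_\tau}\,d\kappa-\Omega_\kappa\,d\tau=0 .$$

The coefficients do not depend on $u$, so this equation is integrable exactly when its left side is closed. The left side is then $dq$, and the condition is

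$$(a-\Omega_\kappa^2)\Omega_{\tau\tau}+2\Omega_\kappa\Omega_\tau\Omega_{\kappa\tau}-\Omega_\tau^2\Omega_{\kappa\kappa}=a'\Omega_\tau . \tag{6}$$

In terms of $W=\Omega^2=\sum_{j=1}^N w_j(\tau)\kappa^{2j}$, where $w_1=a$, it takes the form

$$G\,W_\tau=W_\kappa^2-4aW,\qquad G_\tau=W_{\kappa\kappa}-2a, \tag{7}$$

the first equation being the definition of $G$. Elimination of $G$ gives

$$\mathcal K[W]\equiv W_\kappa^2W_{\tau\tau}-2W_\kappa W_\tau W_{\kappa\tau}+W_\tau^2W_{\kappa\kappa}=4aWW_{\tau\tau}-2aW_\tau^2-4a'WW_\tau . \tag{8}$$

The expression $\mathcal K[W]$ is the numerator of the curvature of the level lines of $W$.

**Lemma 1.** *Let $W$ solve (8) with $a'\not\equiv0$, and let $j\ge1$ be the smallest index with $w_{j+1}\not\equiv0$. Then*

$$w_{j+1}=\mathrm{const}\cdot\big(a^{(j+1)/2}\big)' . \tag{9}$$

*Proof.* The first equation (7) gives $G=4(2j+1)(aw_{j+1}/a')\kappa^{2j}+\dots$. The second then gives $(aw_{j+1}/a')'=\frac12(j+1)w_{j+1}$. Hence $aw_{j+1}/a'$ is proportional to $a^{(j+1)/2}$. ∎

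## III. Solutions of the asymptotic integrability condition

Equation (8) is invariant under shifts of $\tau$ and rescalings of $\tau$, $\kappa$ and $W$. We call solutions related in this way *equivalent*, and we allow complex constants. In the normal forms below, $\rho=1/\tau$ and $k=\kappa/\tau$.

### A. Trivial solutions

The first family is $W=W(\kappa)$, for which $\kappa$ itself is conserved. The second is

$$W=\big(\rho k+D(k)\big)^2, \tag{10}$$

where $D=O(k^3)$ is an odd polynomial with constant coefficients. Here $r_\pm=u\pm\rho$ and $\omega=r_\pm k\pm D(k)$. Each branch involves one Riemann invariant, so (3) reduces to El's ordinary differential equation [8] and imposes no condition.

### B. Power laws

For every $N\ge2$, let

$$\mathrm P_N:\qquad W=\rho^{2-2/N}k^2+k^{2N}. \tag{11}$$

Equations (7) hold with $G=-2N\rho k^{2n}$. With $V=\Omega/k$ we have

$$q=u+\frac NnV,\qquad r_\pm=u\pm\frac Nnc,\qquad k^{2n}=\frac{n^2}{N^2}(q-r_+)(q-r_-). \tag{12}$$

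The case $N=2$ is the Bogoliubov law treated in Ref. [1].

### C. Chebyshev laws

Let $X(\tau)$ and $Y(\tau)$ be affine functions such that $\xi=X/Y$ is not constant. For an integer $m\ge3$ put

$$\mu_+=Y'\xi^{(m+1)/2},\qquad \mu_-=X'\xi^{(m-1)/2},$$

and define the dispersion relation parametrically by

$$\mathrm C_m:\qquad \kappa=Y\sqrt\xi\,\sin\theta,\qquad \Omega=\frac m2\left[\mu_+\frac{\sin(m+1)\theta}{m+1}-\mu_-\frac{\sin(m-1)\theta}{m-1}\right]. \tag{13}$$

The numbers $m\pm1$ have the same parity, so $\Omega^2$ is an even polynomial in $\kappa$. It has $N=m+1$ if $Y'\ne0$, and $N=m-1$ if $Y'=0$. The limit $\theta\to0$ gives $C=-\sigma'$ with $\sigma=\xi^{m/2}$. We claim that the integral is

$$q=u+\sigma\cos m\theta . \tag{14}$$

Indeed, (14) gives $2m\sigma\,\partial_\pm\theta=h_\pm$ and $2m\sigma\,\partial_\pm\xi=\pm2\xi$, where $h_+=\cot(m\theta/2)$ and $h_-=\tan(m\theta/2)$. Therefore

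$$2m\sigma\,\partial_\pm\kappa=\sqrt\xi\,\big[Yh_\pm\cos\theta\pm(Y+2\xi Y'/\xi')\sin\theta\big]. \tag{15}$$

Now differentiate $\Omega$ in the same way, and use $X'=Y\xi'+\xi Y'$ and the identity

$$h_\pm\cos(m+j)\theta\pm\sin(m+j)\theta=\pm(h_\pm\cos j\theta\mp\sin j\theta).$$

The result is $\partial_\pm\Omega=\mp\sigma'\partial_\pm\kappa$, which is (5).

The function (14) is not new. Up to normalization it is the Lucas-polynomial Lax function of polytropic gas dynamics [9], and it is associated with the dihedral Frobenius manifolds [10]. Ref. [9] found dispersive extensions for the lowest indices only.

**Theorem 1.** *A dispersion relation (2) is asymptotically integrable if and only if it is equivalent to one of the two trivial solutions, to $\mathrm P_N$ with $N\ge2$, or to $\mathrm C_m$ with $m\ge3$.*

We have proved sufficiency. The next section proves necessity.

## IV. Completeness of the list

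### A. Expansion at large wave numbers

Assume $W_\tau\not\equiv0$. The highest power of $\kappa$ in (8) gives $2Nw_Nw_N''=(2N+1)w_N'^2$, so $w_N^{-1/2N}$ is affine in $\tau$. Up to equivalence there are two cases.

- *Lagrangian case:* $w_N=1$. We put $(p,z)=(\kappa,\tau)$.
- *Eulerian case:* $w_N=\tau^{-2N}$. We put $(p,z)=(k,\rho)$.

In both cases we write $W=\sum f_j(z)p^{2j}$, with $f_N=1$. In the Eulerian case $f_1=c^2$, and the projective change of variables multiplies $\mathcal K$ by $z^6$. With $\mathcal K$ now taken in $(p,z)$ and $E=p\partial_p+z\partial_z$, Eq. (8) becomes

$$z^2\mathcal K[W]=4f_1W(E^2-E)W-2f_1(EW)^2-4zf_1'\,W\,EW. \tag{16}$$

The coefficient of $p^{6N-2-2i}$ in $\mathcal K[W]$ is $4N^2f_{N-i}''+\Phi_i$. Here $\Phi_i$ is a linear combination of products $f_{N-i_1}f_{N-i_2}f_{N-i_3}$ carrying two $z$-derivatives in total, with $i_1+i_2+i_3=i$ and each $i_s<i$.

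The right side of the equation is $O(p^{4N-2})$ in the Lagrangian case and $O(p^{4N})$ in the Eulerian case. Hence

$$4N^2f_{N-i}''=-\Phi_i,\qquad 1\le i\le n, \tag{17}$$

except that in the Eulerian case the equation with $i=n$ is replaced by

$$4N^2\Big(z\frac d{dz}+1\Big)\Big(z\frac d{dz}-2+\frac2N\Big)f_1=-z^2\Phi_n . \tag{18}$$

Let $g$ be the smallest $i$ for which $f_{N-i}$ is not constant. It exists in both cases, because (18) with $\Phi_n=0$ has no nonzero constant solution. By induction, (17) makes $f_{N-i}$ a polynomial of degree at most $i/g$. Equation (18) gives

$$f_1=z^2\Pi(z)+\alpha z^{-1}+\beta z^{2-2/N},$$

where $z^2\Pi$ is a polynomial of degree at most $n/g$.

To fix $\alpha$ and $\beta$, apply Lemma 1 with $a=z^2f_1$ and $w_{j+1}=z^{2j+2}f_{j+1}$. It shows that $a^{(j+1)/2}$ is a polynomial of the form $\mathrm{const}+O(z^{2j+1})$. The constant vanishes because $a\to0$ as $z\to0$. Thus $a=O(z^3)$ and $\alpha=0$. For $N=2$ this gives $\mathrm P_2$.

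Let $N\ge3$ and $\beta\ne0$. Since $a^{j+1}$ is single-valued, a circuit around $z=0$ multiplies $a$ by a constant, which forces $\Pi=0$. The exponent $(2-1/N)(j+1)$ must then be an integer, so $j+1=N$. This is $\mathrm P_N$.

In all remaining cases $W$ is a polynomial in $p^2$ and $z$. In the Eulerian case, moreover, $z^2$ divides $f_1$.

### B. The leading homogeneous part

Give $p^2$ weight 1 and $z$ weight $g$. Then $W$ has weight at most $N$. Its part $W^0$ of weight $N$ solves the same equation, with $f_1$ replaced by the coefficient $f_1^0$ of $p^2$ in $W^0$.

This coefficient cannot vanish. If it did, then $\mathcal K[W^0]=0$, and the level line $W^0=1$ through $(p,z)=(1,0)$ would be straight. Since $W_z^0\neq0$ at this point, the line would meet the axis $p=0$, where $W^0=0$.

Therefore $d=n/g$ is an integer and $f_1^0\propto z^d$. The next nonzero term of $W^0$ is proportional to $z^{d-j/g}p^{2j+2}$, where $j$ is a positive multiple of $g$. Comparing exponents in (9), we get

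$$\tfrac12d(j-1)=1-j/g\quad\text{(Lagrangian)},\qquad \tfrac12d(j-1)=j-j/g\quad\text{(Eulerian)}.$$

The first equation forces $g=1$. In the second, $g\ge2$ implies $j\ge2$ and $d\le2$, while divisibility by $z^2$ gives $d\ge2$. So in the Eulerian case either $d=2$, or $g=1$ and $N\ge4$.

If $d=2$ in the Eulerian case, then

$$W=Az^2p^2+zW_1(p)+W_0(p),\qquad A\ne0,\quad W_0,W_1=O(p^4).$$

The terms of order $z^2$ in (16) give $ZW_0''=Z'W_0'$ for $Z=W_1^2-4Ap^2W_0$. Thus $Z$ is proportional to $W_0'$. But $Z$ is even and $W_0'$ is odd, so $Z=0$. Then $W=(2Azp^2+W_1)^2/(4Ap^2)$, which is equivalent to (10).

### C. The lower terms

It remains to treat $g=1$. Let $W^\varepsilon$ be the solution (13) with

- $X=\tau+\varepsilon$, $Y=1$, $m=N+1$ in the Lagrangian case;
- $X=1+\varepsilon\tau$, $Y=\tau$, $m=N-1$ in the Eulerian case.

It is homogeneous of degree $N$ in $(p^2,z,\varepsilon)$. Its coefficient $f_1$ is proportional to $(z+\varepsilon)^{N-1}$ or to $z^2(z+\varepsilon)^{N-3}$, respectively, so $\partial_\varepsilon W^\varepsilon\ne0$ at $\varepsilon=0$.

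From now on $p=\sqrt z\sin\theta$, and

$$S_M=z^M\sin^2M\theta=M^2z^{M-1}p^2-\tfrac13M^2(M^2-1)z^{M-2}p^4+\dots$$

By (17) and (18), a homogeneous solution is determined by its two highest coefficients. After rescaling, both $W$ and $W^\varepsilon$ therefore have leading part $S_N$.

Suppose $W\ne W^\varepsilon$. Let $\delta W$ be the leading part of $W-W^\varepsilon$, of weight $M=N-l$ with $l\ge1$. It solves the equation linearized about $S_N$, and it has three further properties.

**(a) Low-order coefficients.** Write $\delta W=\chi z^{M-1}p^2-\psi z^{M-2}p^4+\dots$. Lemma 1 with $j=1$ gives $f_2=\gamma f_1'$ in the Lagrangian case and $f_2=\gamma z^{-2}(z^2f_1)'$ in the Eulerian case. The leading part fixes $\gamma=-(N\pm1)/3$, with the upper sign in the Lagrangian case. Hence

$$3\psi=(N\pm1)(M\mp1)\chi . \tag{19}$$

**(b) Zeros.** The function $\cos\theta\,\delta W$ vanishes at $\theta=j\pi/N$ for $j=0,\dots,N$.

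This is clear if $\sin\theta\cos\theta=0$. At the other points $\Omega=\sqrt{S_N}$ has a simple zero on the curve $\kappa=\sqrt\tau\sin\theta$, so $\Omega_\tau\ne0$ there. Substitute $\delta\Omega=\delta W/(2\Omega)$ into the linearization of (6). The third-order pole is $a\Omega_\tau^2\,\delta W/\Omega^3$, and it must vanish.

**(c) General form.** For $M\ge3$,

$$\delta W=\big(A+\tfrac12Bp\,\partial_p\big)S_M+\Delta z^{M-1}p^2, \tag{20}$$

where $A,B,\Delta$ are constants and $\Delta=0$ in the Lagrangian case.

To see this, note that the linearized equations (17) determine $\delta W$ from its two highest coefficients, except for the $p^2$ term in the Eulerian case. They coincide with the corresponding equations for $\mathcal K=0$.

Let $\zeta=\sqrt z\,e^{i\theta}$, on the branch $\zeta\sim2ip$ at infinity. Then $2ip=\zeta-z/\zeta$ and $\zeta^{2M}=-4S_M+O(1)$. Every function of $\zeta$ has straight level lines and so solves $\mathcal K=0$. This remains true when a multiple of $z\zeta^{-1-2l}$ is added to the relation defining $\zeta$.

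Varying the function and the relation about $\zeta^{2N}$ gives the linearized solutions $\zeta^{2M}$ and $z\partial_z\zeta^{2M}$. By homogeneity they span the same space as $\zeta^{2M}$ and $p\partial_p\zeta^{2M}$. Their two highest coefficients are independent, which proves (20).

We now show that these properties force $\delta W=0$ if $l\ge2$, and leave at most a one-dimensional space if $l=1$.

For $M=1$ we have $\delta W=\chi p^2$. Either $l=1$, or $N\ge3$ and (b) gives $\chi=0$.

For $M=2$ in the Eulerian case, $\chi=0$ because $z^2$ divides $f_1$, and then $\psi=0$ by (19). In the Lagrangian case (19) leaves one parameter. If also $l\ge2$, then $N\ge4$ and $\sin^2(\pi/N)<3/(N+1)$, so (b) gives $\chi=0$.

For $M\ge3$, Eqs. (19) and (20) give

$$(A+2B)M^2(M\pm1)=(N\pm1)\big[(A+B)M^2+\Delta\big], \tag{21}$$

$$-4z^{-M}\cos\theta\,\delta W=(A+BM)\cos(2M+1)\theta+(A-BM)\cos(2M-1)\theta+\Delta\cos3\theta-(2A+\Delta)\cos\theta .$$

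At the points in (b) we have $\cos(2M\pm1)\theta=\cos(2l\mp1)\theta$, and the functions $1,\cos\theta,\dots,\cos N\theta$ are linearly independent on these points. There are four possibilities.

1. If $l\ge3$ and $l\ne M$, the four frequencies stay distinct, so $A=B=\Delta=0$.
2. If $l=M$, then $A=\Delta=0$, and (21) gives $B=0$.
3. If $l=2$, then $A=BM$ and $\Delta=-2BM$. So $B=0$ in the Lagrangian case. In the Eulerian case (21) reduces to $MB=(M+1)B$, and again $B=0$.
4. If $l=1$, then $\Delta=BM-A$. This leaves $A=BM$ in the Lagrangian case. In the Eulerian case (21) gives $(M-1)A=M(M-3)B$.

Thus the space for $l=1$ is spanned by $\partial_\varepsilon W^\varepsilon$ at $\varepsilon=0$. Choose $\varepsilon$ so that $W-W^\varepsilon$ has no part of weight $N-1$. Then no nonzero $\delta W$ is possible, and $W=W^\varepsilon$. Theorem 1 is proved. ∎

## V. Transition to complete integrability

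A *realization* of a dispersion relation (2) is a system

$$U_t=F(U,U_x,U_{xx},\dots),\qquad U=(\rho,u),$$

of finite order, with dispersionless limit (1) and with linear waves obeying (2). We assume that constant states are stationary and that $F$ is analytic in a connected neighborhood of an open set of them. Complex coefficients are allowed. No Hamiltonian structure or invariance is required.

A *symmetry* is an analytic flow $U_{t'}=\tilde F(U,U_x,\dots)$ of finite order that commutes with $F$. Equations of the AKNS scheme and of the Gelfand–Dickey hierarchies have infinitely many symmetries [11].

**Theorem 2.** *Every dispersion relation equivalent to $\mathrm P_2$ or $\mathrm C_3$ has a realization with a Lax pair and infinitely many commuting symmetries. For a relation equivalent to $\mathrm P_N$ with $N\ge3$, or to $\mathrm C_m$ with $m\ge4$, every symmetry of every realization is a constant linear combination of $U_x$ and $U_t$.*

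We derive a test here and apply it in Secs. VI and VII. Section VIII constructs the integrable realizations.

Expand $F$ and $\tilde F$ about a constant state, and let $J(k)$ and $\tilde J(k)$ be the symbols of their linear parts. At first order, commutativity gives $\partial_ZJ=[\tilde J,J]$, where $\partial_Z$ is the derivative along $Z=\tilde F(U,0,\dots)$. So the eigenvalues $-i\omega_\pm$ of $J$ are constant along $Z$. They determine $u$ and $c(\rho)$, and $c$ is not constant for $\mathrm P_N$ or $\mathrm C_m$. Hence $Z=0$.

Thus $J$ and $\tilde J$ have common eigenvectors wherever $\omega_+\ne\omega_-$, and each linear wave acquires a second frequency $\tilde\omega$. Since $v_+\ne v_-$, the eigenvectors are analytic at $k=0$ as well. There they equal $\partial/\partial r_\pm$, and $\tilde\omega_\pm=\tilde v_\pm k+O(k^2)$. All symbols are polynomial in the wave numbers, which we may therefore take complex.

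Let waves 1 and 2 generate wave 3, and put

$$K=k_1+k_2-k_3,\qquad R=\omega_1+\omega_2-\omega_3,\qquad \tilde R=\tilde\omega_1+\tilde\omega_2-\tilde\omega_3 .$$

Let $b$ and $\tilde b$ be the amplitudes of this process, that is, the corresponding components of the quadratic symbols of $F$ and $\tilde F$. At second order, commutativity gives

$$\tilde R\,b=R\,\tilde b\qquad\text{on }K=0. \tag{22}$$

By (22), one quadratic change of variables, with symbol proportional to $b/R$, removes the quadratic terms of both flows. Hence (22) also holds for four waves, wherever the three-wave denominators are nonzero. The four-wave amplitude is the cubic symbol plus a sum of products $b\cdot b/R$ over intermediate waves.

Now let waves 1 and 3 lie on one branch, and let $k_2\to0$ on the branch $\pm$. First-order perturbation theory for the eigenvalues of $J$ gives

$$b\to-i\,\partial\omega/\partial r_\pm , \tag{23}$$

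and similarly for $\tilde b$. Dividing (22) by $k_2$, we obtain

$$(\tilde v_\pm-\tilde\omega_k)\,\frac{\partial\omega}{\partial r_\pm}=(v_\pm-\omega_k)\,\frac{\partial\tilde\omega}{\partial r_\pm}.$$

Together with (3), this means

$$\partial_\pm\tilde\omega=\tilde v_\pm\partial_\pm k . \tag{24}$$

So a symmetry has the same integral $q$. We regard $K$, $R$ and $\tilde R$ as functions of $r_\pm$ and of the integrals $q_s$ of the participating waves.

**Lemma 2.** *Suppose that, for each background in an open set, there is a family of three- or four-wave resonances $K=R=0$ with nonzero amplitude and with $\partial_+K\ne0$, $\partial_-K\ne0$. Suppose that the waves in this family sweep out an arc of each irreducible component of the dispersion curve. Then every symmetry is a constant linear combination of $U_x$ and $U_t$.*

*Proof.* By (22), $d\tilde R=\alpha\,dK+\beta\,dR$ at each such resonance, for some $\alpha,\beta$. By (4) and (24), the $r_\pm$ components of this identity are

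$$(\tilde v_\pm-\alpha-\beta v_\pm)\,\partial_\pm K=0 .$$

Hence $\alpha$ and $\beta$ depend only on the background. The $q_s$ components give $\tilde\omega_k=\alpha+\beta\omega_k$ for each participating wave. Analytic continuation, with $\tilde\omega=0$ at $k=0$, yields $\tilde\omega=\alpha k+\beta\omega$ on the whole dispersion curve. Now (24) gives $k\,\partial_\pm\alpha+\omega\,\partial_\pm\beta=0$, so $\alpha$ and $\beta$ are constants.

The symmetry $\tilde F+\alpha U_x-\beta F$ therefore has no linear part. Each component of its lowest Taylor term is annihilated by the corresponding frequency mismatch $\omega_1+\dots+\omega_s-\omega(k_1+\dots+k_s)$, where $s\ge2$. This mismatch is not identically zero, because its mixed derivative in $k_1,k_2$ is $-\omega_{kk}$. So all Taylor terms vanish. ∎

Multiplying the wave numbers by a function of the background, or making a Doppler shift, changes neither the resonances nor the conditions $\partial_\pm K\ne0$ on them. We may therefore compute in the normal forms of Sec. III.

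## VI. Chebyshev dispersion laws

Let $m\ge4$, $\varphi=\pi/m$ and $\lambda=2\cos\varphi$, so that $\lambda\ne0,\pm1$. Either one of $\mu_\pm$ vanishes identically, or their ratio is not constant. Hence any fixed combination of $\mu_\pm$ with nonzero coefficients is nonzero at a generic $\tau$, which we now choose. In particular, $\Omega\neq0$ at $\theta=\varphi$.

Take waves 1 and 3 on the curve (13), at $\theta_1=\varphi+\nu-\epsilon$ and $\theta_3=\varphi+\nu+\epsilon$. Take wave 2 on its reflection $(\kappa,-\Omega)$, at a small angle $\eta$. These two parametrizations cover the dispersion curve.

The condition $K=0$ is $\sin\eta=2\cos(\varphi+\nu)\sin\epsilon$. For $\nu=O(\epsilon^2)$ it gives

$$\eta=\lambda\epsilon-\Gamma+\Lambda+O(\epsilon^5),\qquad \Gamma=2\nu\epsilon\sin\varphi,\qquad \Lambda=\tfrac16(\lambda^3-\lambda)\epsilon^3 .$$

For $j=m\pm1$ we have $j\varphi=\pi\pm\varphi$, and so

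$$\frac{\sin j\theta_3-\sin j\theta_1+\sin j\eta}{j}=(\pm j-1)\Gamma-(j^2-1)\Lambda+O(\epsilon^5).$$

The function $R/\epsilon$ is analytic in $\nu$ and $\epsilon^2$. By the implicit function theorem, $R=0$ defines a family of resonances with

$$\Gamma=\frac{(m+2)\mu_+-(m-2)\mu_-}{\mu_++\mu_-}\,\Lambda+O(\epsilon^5). \tag{25}$$

*The amplitude is nonzero.* By (23) and (3), its limit as $\epsilon\to0$ is proportional to the value of $(\Omega_\kappa+C)\,\partial_-\kappa$ at $\theta=\varphi$. From (13),

$$\Omega_\kappa=C\cos m\theta-\frac{m(\mu_++\mu_-)}{2Y\sqrt\xi}\,\sin m\theta\,\tan\theta .$$

So the first factor has a simple zero at $\varphi$. By (15), the second has a simple pole there. Their product is nonzero, for every realization.

*Both derivatives of $K$ are nonzero.* For the reflected wave, (15) holds with $h_\pm$ replaced by $-h_\mp$. The sine terms in (15) cancel on $K=0$. Up to a nonzero factor, therefore,

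$$\partial_\pm K=h_\pm(\theta_3)\cos\theta_3-h_\pm(\theta_1)\cos\theta_1+h_\mp(\eta)\cos\eta .$$

We have $h_-(\varphi+s)=-\cot(ms/2)$ and $h_+(\varphi+s)=-\tan(ms/2)$. Expanding and using (25), we find

$$\partial_-K=\frac2{m\epsilon}\Big(\frac1\lambda-\lambda\Big)+O(\epsilon),$$

$$\partial_+K=\frac m2\Big[\Gamma+\frac{m^2-4}2\Lambda\Big]+O(\epsilon^5)=\frac{m^2}4\,\frac{(m+2)\mu_++(m-2)\mu_-}{\mu_++\mu_-}\,\Lambda+O(\epsilon^5).$$

Neither vanishes for small $\epsilon\neq0$, so Lemma 2 proves Theorem 2 for $\mathrm C_m$ with $m\ge4$. For $m=3$ we have $\lambda=1$, and the obstruction disappears.

As an example, consider the Galilean invariant Hamiltonian system

$$\tau_t=u_y,\qquad u_t=\Big(\frac{\delta H}{\delta\tau}\Big)_y,\qquad H=\int\Big(\frac{u^2}2+\frac{\tau^4}{12}+\tau\tau_y^2+\frac{\tau_{yy}^2}2\Big)dy .$$

Its dispersion relation $\Omega=\pm(\tau\kappa+\kappa^3)$ is equivalent to $\mathrm C_4$. Wave packets on the upper branch have the exact integral

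$$q=u-\tfrac12\tau^2-3\tau\kappa^2-\tfrac94\kappa^4 .$$

Yet, written in the coordinate $x$, this system has only translational symmetries. So does every other system with the same dispersionless limit and the same linear waves.

## VII. Power dispersion laws

Let $N\ge3$. The dispersion curve is irreducible. We use long waves on the branch

$$V=\sqrt{c^2+k^{2n}}=c+\frac{k^{2n}}{2c}+\dots$$

Their three-wave amplitude is $b=b_0(k_1+k_2)+O(k^2)$. The constant $b_0$ is proportional to $\partial v_+/\partial r_+$, which is nonzero because $C'\ne0$.

Reverse the sign of the last wave number, and write $V_s=V(k_s)$. The resonance conditions become $\sum k_s=\sum k_sV_s=0$, and (12) gives

$$\partial_\pm K\propto\sum_s\frac{k_s}{V_s\mp c}. \tag{26}$$

### A. Three waves: $N\ne4$

Put $k_1=\epsilon$ and $k_2=\nu\epsilon$. The leading term of $R$ is proportional to $\epsilon^{2n+1}f(\nu)$, where

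$$f(\nu)=(1+\nu)^{2n+1}-1-\nu^{2n+1}.$$

This classical polynomial (see [12]) has degree $2n$ and simple roots $0$ and $-1$. At a multiple root, $(1+\nu)^{2n}=\nu^{2n}=1$. Then $\nu=e^{\pm2\pi i/3}$ and $3\mid n$. These roots are exactly double, since $f''\propto(1+\nu)^{-1}-\nu^{-1}\neq0$ there.

Counting roots, we see that for $n\ge2$, $n\ne3$, there is a simple root other than $0$ and $-1$. It continues to a family of resonances with $b\ne0$. Since the root is simple, the $V_s$ are not all equal.

The resonance conditions then give $(k_1,k_2,k_3)\propto(V_2-V_3,V_3-V_1,V_1-V_2)$. As all $k_s\ne0$, the $V_s$ are distinct. Hence

$$\partial_\pm K\propto\frac{(V_1-V_2)(V_2-V_3)(V_3-V_1)}{(V_1\mp c)(V_2\mp c)(V_3\mp c)}\ne0,$$

and Lemma 2 applies.

### B. Four waves: $N=4$

Here $f=7\nu(1+\nu)(1+\nu+\nu^2)^2$, so we use four waves of small size $\epsilon$. Let $e_j$ be the elementary symmetric functions of $k_1,\dots,k_4$, with $e_1=0$, and let $\pi_j=\sum k_s^j$.

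The leading term of $R$ is proportional to $\pi_7=7e_3(e_2^2-e_4)$. Each component of the cone $e_4=e_2^2$ projects onto a dense subset of the $(e_2,e_3)$ plane. At a generic point of such a component, the $k_s$ are distinct and $e_3\neq0$. There $\pi_7$ has a simple zero, so the point continues to a family of exact resonances.

Expand (26) and use both resonance conditions. The leading terms of $\partial_+K$ and $\partial_-K$ are proportional to $\pi_{-5}$ and $\pi_{13}$, respectively. On the cone, Newton's identities give

$$\pi_{13}=13e_2^2e_3^3,\qquad \pi_{-5}=(e_3/e_4)^5+\text{lower powers of }e_3 .$$

Both are generically nonzero.

The amplitude is dominated by intermediate waves on the same branch, for which $b/R\sim\epsilon^{-6}$. The cubic symbol and the other branch give bounded contributions. So the amplitude equals a nonzero constant times $k_4T$, plus $O(\epsilon^{-4})$, where

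$$T=\sum_{1\le i<j\le3}\frac1{k_ik_j(k_i^2+k_ik_j+k_j^2)^2}.$$

Put $\varpi=e^{2\pi i/3}$. The cone contains the point $(1,\varpi,-1,-\varpi)$, where exactly one term of $T$ is singular. It does not contain the plane $k_2=\varpi k_1$, on which $e_4=\varpi k_1^2e_2$, or the planes obtained from it by permutations. Hence $T$ is generically finite and nonzero on a component through this point. Lemma 2 applies again.

## VIII. NLS and Boussinesq hierarchies

It remains to realize $\mathrm P_2$ and $\mathrm C_3$. We use reciprocal transformations $dx=\varrho\,d\hat x-j\,dt$, where $\varrho$ is a density conserved by all flows of a hierarchy and $j$ is its flux. They carry the Lax pair and the local commuting flows to the new coordinate. On linear waves they act by a linear change of $\hat x$ and $t$.

The law $\mathrm P_2$ is realized, up to scaling, by the cubic NLS equation in Madelung variables [1,13]. A shift of $\tau$ by $\tau_0$ is the reciprocal transformation with density $1+\tau_0\rho$.

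For $\mathrm C_3$, take the Boussinesq hierarchy [11] in a coordinate $\hat x$:

$$L_{t_j}=[(L^{j/3})_+,L],\qquad L=\partial^3-3\xi\,\partial+2u .$$

On a constant state, the linear waves are $\exp\{(p_1-p_2)\hat x+[B_j(p_1)-B_j(p_2)]t_j\}$. Here $B_j$ is the symbol of $(L^{j/3})_+$, and $p_{1,2}$ are two roots of $p^3-3\xi p+2u=2q$. Up to additive constants,

$$B_2=p^2,\qquad B_4=p^4-4\xi p^2+\tfrac83up .$$

With $p_{1,2}=2\sqrt\xi\cos(\theta\pm2\pi/3)$, the integral $q$ is (14) with $m=3$. After rescaling $\hat x$ and the times, the wave number is $\hat k=\sqrt\xi\sin\theta$. The frequencies of the flows $t_2$ and $t_4$ are

$$\xi\sin2\theta\qquad\text{and}\qquad u\hat k+\tfrac38\xi^2\sin4\theta .$$

Their combination with coefficients $-\frac34X'$ and $Y'$ has frequency $Y'u\hat k+\Omega$, with $\Omega$ given by (13). Its dispersionless limit has Riemann invariants $u\pm\xi^{3/2}$ and velocities equal to the long-wave phase velocities. These are exactly the images of (13) and (1) under $d\hat x=Y\,dy+Y'u\,dt$.

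Finally, $\tau/Y$ is an affine function of $\xi$, and $\xi$ is a conserved density of the whole hierarchy. The reciprocal transformation with density $\tau/Y$ leads to the coordinate $x$ and gives the required realization. Theorem 2 is proved. ∎

## IX. Conclusion

For barotropic fluids with polynomial dispersion, the asymptotic integrability condition of Ref. [1] has now been solved in every order. Its nontrivial solutions are the power laws (11) and the Chebyshev laws (13), and each has an explicit integral of the ray equations.

The passage back to a completely integrable equation, understood as one with a hierarchy of local commuting flows, is possible exactly for $\mathrm P_2$ and $\mathrm C_3$. For all the other nontrivial laws it fails for every choice of nonlinear terms. No improvement of the quantization rules of Ref. [1] can therefore produce such a hierarchy for them.

We have not classified realizations of the two trivial families, in which the wave number is conserved outright or depends on a single Riemann invariant. Dispersion relations that are not of the form (2), and nonpolynomial ones, also lie outside Theorem 1.

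## References

1. A. M. Kamchatnov, "Asymptotic integrability of nonlinear wave equations," Chaos **34** (2024); arXiv:2407.04244.
2. A. M. Kamchatnov and D. V. Shaykin, "Quasiclassical integrability condition in AKNS scheme," arXiv:2308.12518.
3. A. M. Kamchatnov, "Asymptotic integrability and its consequences," arXiv:2501.15143.
4. D. V. Shaykin and A. M. Kamchatnov, Phys. Fluids **35**, 062108 (2023).
5. V. E. Zakharov and E. I. Schulman, "Degenerative dispersion laws, motion invariants and kinetic equations," Physica D **1**, 192 (1980).
6. J. A. Sanders and J. P. Wang, J. Differential Equations **147**, 410 (1998).
7. A. V. Mikhailov, V. S. Novikov and J. P. Wang, "Symbolic representation and classification of integrable systems," arXiv:0712.1972; "Global results on the classification of two-component integrable evolutionary systems," arXiv:2606.25802.
8. G. A. El, Chaos **15**, 037103 (2005).
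9. A. Constandache, A. Das and F. Toppan, "Lucas polynomials and a standard Lax representation for the polytropic gas dynamics," arXiv:hep-th/0110097.
10. B. Dubrovin, "Geometry of 2D topological field theories," Lecture Notes in Math. **1620**, 120 (1996).
11. L. A. Dickey, *Soliton Equations and Hamiltonian Systems*, 2nd ed. (World Scientific, 2003).
12. F. Beukers, "On a sequence of polynomials," J. Pure Appl. Algebra **117–118**, 97 (1997).
13. V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).
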